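\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Uniqueness and multiplicity of transonic shocks]{Uniqueness and Exact Multiplicity of Transonic Shocks for Two-Dimensional Steady Euler Flows in an Almost Flat Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{steady Euler system; transonic shocks; receiver pressure; uniqueness; exit layer}

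\begin{abstract}
We classify the transonic shock solutions of the steady Euler system in a nozzle whose wall and inflow are perturbations of size $\sigma$ of uniform ones. The flow behind the shock is only required to have Mach number in $(0,1]$. In an expanding nozzle, for every constant receiver pressure, at most one solution has its front farther than $C\sigma^{1/3}$ from the exit, and the exponent $1/3$ is optimal. There can be further solutions, with fronts at distance of order $\sigma^{1/2}$ from the exit. They are governed by a singular Neumann problem on an interval, from which we obtain the exact number of solutions for generic data. In particular, uniqueness holds for each receiver pressure in the usual existence interval if and only if the normal-shock pressure is constant across the exit to first order. Thus the pressure and uniform subsonicity hypotheses in a uniqueness theorem of Fang, Gao and Xiang can be removed, but that theorem needs an additional condition on the data or on the position of the front.
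\end{abstract}

\maketitle

\section{Introduction and main results}

This paper studies how many steady Euler flows with one transonic shock a two-dimensional nozzle can carry when the inflow and the receiver pressure are given. The question goes back to Courant--Friedrichs \cite{CF}, who answered it for radial flows. In an almost flat nozzle, Fang--Xin \cite{FX} constructed one solution for each simple zero of an explicit function of the shock position. For an expanding nozzle there is at most one such zero. For straight walls, Fang--Gao--Xiang \cite[Theorem 1.6]{FGX} stated that the corresponding solution is the only one satisfying
\begin{equation}\label{old}
p\ge \bar p_*+\epsilon\ \text{ on the front},\qquad M^2\le1-\epsilon,\quad u>0\ \text{ behind it},
\end{equation}
where $\bar p_*$ is the pressure at maximal deflection and the opening angle is small depending on $\epsilon$.

We shall find all solutions without assuming \eqref{old}, for general walls. It turns out that there is a second kind of solution, in which a curved front stands very close to the exit. Whether uniqueness holds is decided by the presence of these solutions.

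\subsection{The nozzle problem with a constant receiver pressure}
Fix $L>0$ and $\Theta\in C^2[0,L]$. For small $\sigma>0$ let
\[
\D=\{0<x_1<L,\ 0<x_2<\phi(x_1)\},\qquad \phi(0)=1,\quad \phi'=\tan(\sigma\Theta).
\]
The nozzle is expanding if $\Theta>0$, and the nozzle of \cite{FGX} has $\Theta\equiv1$. The gas is polytropic with exponent $\gamma>1$ and obeys
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad
\operatorname{div}(\rho B\mathbf u)=0 .
\end{equation}
Here $\mathbf u=(u,v)=q(\cos\theta,\sin\theta)$ and $B=\frac12q^2+\frac{\gamma p}{(\gamma-1)\rho}$. We write $s$ for the entropy, $U=(p,\theta,q,s)$ for the state, and $M=q\sqrt{\rho/(\gamma p)}$ for the Mach number.

Let $\overline U_-$ and $\overline U_+$ be constant horizontal states, supersonic and subsonic respectively, joined by a normal shock. As in \cite{FGX,FX}, the flow ahead of the shock is determined by the entrance data, and we regard it as known. Precisely, we are given a solution $U_-$ of \eqref{euler} in $\D$, tangent to the walls, with
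\begin{equation}\label{super}
\|U_--\overline U_-\|_{C^2(\overline\D)}\le K\sigma .
\end{equation}
The classical hyperbolic theory \cite{LiYu} provides $U_-$ for entrance data $\overline U_-+\sigma U_0$ with $U_0$ bounded in $C^{2,\alpha}$ and compatible at the corners.

\smallskip
\noindent\textbf{Problem (P).} Given a constant $p_e>0$, find a $C^1$ front $x_1=\varphi(x_2)$ joining the two walls, with $0<\varphi<L$, and a flow $U\in C(\overline{\D_+})\cap C^1(\D_+)$ in the part $\D_+$ of $\D$ behind it, such that:
\begin{enumerate}
\item \eqref{euler} holds in $\D_+$, and $p,\rho>0$, $0<M\le1$ in $\overline{\D_+}$;
\item $\mathbf u$ is tangent to the walls, and $p=p_e$ on the exit $\{x_1=L\}$;
\item on the front, $U_-$ and $U$ satisfy the Rankine--Hugoniot (R-H) conditions and $[p]>0$.
\end{enumerate}

\subsection{Two limiting problems for the front}
The pressure behind a normal shock with upstream state $U$ is
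$P_n(U)=\big(2\rho q^2-(\gamma-1)p\big)/(\gamma+1)$. Set
\begin{gather}
\nu=1+(\gamma-1)\bar M_+^2,\qquad \beta=\frac{2+(\gamma-1)\bar M_+^2}{\gamma+1}\in(0,1),\notag\\
F_\sigma(\eta)=\frac{1-\bar M_+^2}{[\bar p]}\cdot\frac{p_e-P_n\big(U_-(L,\eta\phi(L))\big)}{\sigma},\qquad 0\le\eta\le1 .\label{defF}
\end{gather}
If $U_0$ and $P_e$ are fixed and $p_e=\bar p_++\sigma P_e$, then $F_\sigma$ converges uniformly as $\sigma\to0$. Its limit $F$, which we call the \emph{profile}, is computed from the linearized supersonic flow. Fronts in the interior of the nozzle will correspond to the zeros of
\begin{equation}\label{defR}
R(\xi)=\int_0^1F\dif\eta-\nu\int_\xi^L\Theta\dif x_1 ,
\end{equation}
which is the solvability function of \cite{FX} in our notation. We write $R_\sigma$ when $F$ is replaced by $F_\sigma$. Fronts near the exit will correspond to the solutions $H\in C^2[0,1]$ of the \emph{layer problem}
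\begin{equation}\label{layer}
HH''+\beta (H')^2+F=0,\quad H>0\quad\text{on }[0,1],\qquad H'(0)=H'(1)=0 .
\end{equation}
A solution is \emph{nondegenerate} if $h=0$ is the only solution of
\begin{equation}\label{linlayer}
Hh''+2\beta H'h'+H''h=0,\qquad h'(0)=h'(1)=0 .
\end{equation}
We call $F\in C[0,1]$ \emph{regular} if:
\begin{itemize}
\item[(R1)] $\int_0^1F\ne0$;
\item[(R2)] for some $\delta>0$, every solution with a profile $G$ satisfying $\|G-F\|_\infty<\delta$ has $\min H\ge\delta$;
\item[(R3)] every solution with profile $F$ is nondegenerate.
\end{itemize}
Let $n(F)$ be the number of solutions of \eqref{layer}.

\begin{prop}\label{P}
\begin{enumerate}
\item The regular profiles form an open subset of $C[0,1]$ and include a dense subset of $C^2[0,1]$. For each of them $n(F)<\infty$.
\item If $F\ge0$ and $F\not\equiv0$, or if $\int_0^1F<0$, then $F$ is regular and $n(F)=0$.
\item If $F_0\not\equiv0$ has mean zero and $\lambda>0$ is small enough, then $F_0+\lambda$ is regular and $n(F_0+\lambda)=1$.
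\end{enumerate}
\end{prop}

\subsection{Uniqueness and multiplicity for Problem (P)}
In the first two theorems, $\sigma_0$ and $C$ depend only on $\gamma,\overline U_\pm,L,\Theta,K$. They do not depend on $p_e$ or on the solution.

\begin{thm}\label{A}
For $\sigma\le\sigma_0$ and any $p_e>0$, every solution of {\rm(P)} satisfies
\begin{equation}\label{apriori}
|p-\bar p_+|+|q-\bar q_+|+|s-\bar s_+|\le C\sigma,\qquad |\theta|+|\varphi'|\le C\sqrt\sigma .
\end{equation}
In particular, there is no solution unless $|p_e-\bar p_+|\le C\sigma$.
\end{thm}

\begin{thm}\label{B}
Let $\Theta>0$ on $[0,L]$.
\begin{enumerate}
\item For $\sigma\le\sigma_0$ and any $p_e>0$, Problem {\rm(P)} has at most one solution with
$\ell:=L-\varphi(0)\ge C\sigma^{1/3}$. This solution satisfies $|\theta|+|\varphi'|\le C\sigma/\ell$.
\item The exponent $1/3$ is optimal. If $F_\sigma-\int_0^1F_\sigma$ converges uniformly to some $F_0\not\equiv0$, there is $c>0$ such that, for all small $\sigma$ and a suitable $p_e=p_e(\sigma)$, two solutions have $\ell\ge c\sigma^{1/3}$.
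\end{enumerate}
\end{thm}

The next theorem counts all solutions, with no sign condition on $\Theta$. There and in its corollary, how small $\sigma$ must be depends on the family of data.

\begin{thm}\label{C}
Suppose that $F_\sigma\to F$ uniformly, that $F$ is regular, that $R(0)\neq0$, and that the zeros $\xi_1,\dots,\xi_{n_0}$ of $R$ in $(0,L)$ are simple. Then for all small $\sigma$, Problem {\rm(P)} has exactly
\[
n_0+n(F)
\]
solutions. For each $\xi_i$ there is one with $\varphi=\xi_i+o(1)$. For each solution $H$ of \eqref{layer} there is one with
$\varphi=L-\sqrt\sigma\,\big(H(x_2/\phi(L))+o(1)\big)$.
\end{thm}

\begin{cor}\label{D}
Let $\Theta>0$, $p_e=\bar p_++\sigma P_e$ and $F_\sigma\to F=F_0+\lambda$, where $\lambda=\int_0^1F$. Thus $F_0$ is independent of $P_e$, and $\lambda$ is an increasing affine function of $P_e$. Let $P_e$ lie in the interval
\begin{equation}\label{range}
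0<\lambda<\nu\int_0^L\Theta\dif x_1 .
\end{equation}
\begin{enumerate}
\item If $F\ge0$, then {\rm(P)} has exactly one solution for all small $\sigma$.
\item If $F_0\not\equiv0$, there is $\lambda_0>0$ such that, for each $\lambda<\lambda_0$, {\rm(P)} has exactly two solutions for all small $\sigma$. One of them has $\max|\theta|\ge c\sqrt\sigma$.
\end{enumerate}
Hence uniqueness for small $\sigma$ holds for each $P_e$ in \eqref{range} if and only if $F_0\equiv0$.
\end{cor}

\begin{rem}\label{compare}
Case (2) shows that the power $\sqrt\sigma$ in \eqref{apriori} is sharp. It occurs for data allowed in \cite{FGX}, and both solutions then satisfy \eqref{old}; see Section \ref{example}. So Theorem 1.6 of \cite{FGX} does not hold as stated. What fails is the bound $|\theta|\le C\sigma$ in Lemma 2.1 there, whose constant cannot be independent of the distance from the front to the exit. Theorem \ref{B}(1) and Corollary \ref{D}(1) are corrected versions, and neither needs \eqref{old}.
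\end{rem}

\begin{rem}
We do not treat flows with stagnation points or nozzles with a large opening angle. For non-regular profiles Theorems \ref{A} and \ref{B} apply, but we give no exact count.
\end{rem}

There are two main difficulties. First, without \eqref{old} the equations for $(p,\theta)$ are not uniformly elliptic, and the condition on the front is not oblique. We use instead the fact that the map $(p,\theta)$ has nonnegative Jacobian. A degree argument confines its image, and a level-set argument then needs ellipticity only in a narrow range of values. Second, $\D_+$ may be arbitrarily thin. When its thickness is of order $\sqrt\sigma$, the curvature of the shock polar enters at leading order, and this produces \eqref{layer}.

The idea of combining maximum principles for $p$ and $\theta$ with the shape of the shock polar is due to Fang--Liu--Yuan \cite{FLY}. They proved global uniqueness, up to translation, for uniform inflow in a flat duct, and their idea also underlies \cite{FGX}. For potential flow, see Chen--Yuan \cite{CY} and Liu--Yuan \cite{LiuY}. Near radial shocks the problem is well posed by the work of Li--Xin--Yin \cite{LXY}. Recent existence results with rotation or external forces are in \cite{Z,WY}. We use Lagrangian coordinates as in \cite{Chen,FX}, and we locate interior fronts by a solvability condition as in \cite{FX,FGX}. For $H^{1+\beta}$, problem \eqref{layer} is a singular Neumann problem with an indefinite weight. Such problems were studied by Boscaggin--Zanolin \cite{BZ}, and the existence part of Proposition \ref{P}(3) is close to results of Boscaggin--Garrione \cite{BG}. We know of no earlier link between them and nozzle flows.

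\subsection{Outline of the paper}
Section 2 proves Theorem \ref{A}. Section 3 moves the problem to a fixed square and gives estimates that are uniform in the thickness of $\D_+$. Section 4 treats fronts away from the exit and proves Theorem \ref{B}. Section 5 treats fronts near the exit and proves the remaining results. Throughout, $\sigma$ is small.

\section{A priori estimates behind the shock front}

\subsection{The shock polar}
We recall some facts on oblique shocks from \cite[Chapter IV]{CF}. Put
\[
m=\bar\rho_+\bar q_+^2,\qquad a=\frac{1-\bar M_+^2}{m},\qquad b=\frac m{[\bar p]}=\frac{\bar q_+}{\bar q_--\bar q_+},\qquad k=\frac{2\bar\rho_-\bar q_-^2b^2}{\gamma+1}.
\]
We have $[\bar p]=\frac{2\gamma}{\gamma+1}\bar p_+(1-\bar M_+^2)$, and Prandtl's relation reads $\bar q_-\bar q_+=\beta\gamma\bar p_+/\bar\rho_+$. Therefore
\begin{equation}\label{ak}
ak=\beta b .
\end{equation}

Since $[p]>0$, the normal velocity ahead of the front is supersonic. By \eqref{super}, it follows that $|\varphi'|\le C$ and that the gas crosses the front into $\D_+$. On the front $|\theta|\le\theta_*$ for a fixed $\theta_*<\pi/2$. Since $q>0$, the angle $\theta$ extends continuously to $\overline{\D_+}$, and $\theta=\theta_-$ on the walls. The total pressure
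\[
p_{\rm tot}=p\Big(1+\frac{\gamma-1}2M^2\Big)^{\gamma/(\gamma-1)}
\]
behind an oblique shock is at least that behind the normal shock with the same upstream state.

If $\alpha$ is the angle from the normal of the front to the upstream velocity, then
\[
p=P_n(U_-)-\frac{2\rho_-q_-^2}{\gamma+1}\sin^2\alpha,\qquad \tan(\alpha+\theta-\theta_-)=\frac\rho{\rho_-}\tan\alpha ,
\]
and $\rho,s$ are even in $\alpha$. Near the normal shock, the polar is therefore smoothly parametrized by $\omega=\tan\theta-\tan\theta_-$:
\begin{equation}\label{polar}
p=P(\omega,U_-),\qquad s=S(\omega,U_-),\qquad B=B_- .
\end{equation}
Here $P(0,\cdot)=P_n$, $P_\omega(0,\cdot)=S_\omega(0,\cdot)=0$ and $P_{\omega\omega}(0,\overline U_-)=-2k$. We write $S_n=S(0,\cdot)$.

The part of the polar where $M\le1$ is compact, and on it the deflection vanishes only at the normal shock. So there is a fixed $\theta_2>0$ such that \eqref{polar} holds at all points of the front where $|\theta|\le\theta_2$. At these points
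\begin{equation}\label{near}
|p-\bar P(\theta)|\le C_0\sigma,\qquad \bar P(\theta):=P(\tan\theta,\overline U_-)=\bar p_+-k\theta^2+O(\theta^4).
\end{equation}
We take $C_0$ so large that also $|\theta|<C_0\sigma$ on the walls.

\subsection{Two auxiliary lemmas}
Write $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.

\begin{lem}\label{jac}
Let $\Omega\subset\R^2$ be bounded and open, and let $f,g\in C(\overline\Omega)$ be locally Lipschitz in $\Omega$. Suppose that one of them takes only finitely many values on the part of $\partial\Omega$ where the other is nonzero. If $\{f,g\}\ge I_1-I_2$ a.e., with $I_1\ge0$ and $0\le I_2\in L^1(\Omega)$, then $\int_\Omega I_1\le\int_\Omega I_2$.
\end{lem}

\begin{proof}
Say $g$ takes values in the finite set $\Sigma$ on $\partial\Omega\cap\{f\ne0\}$; the other case is symmetric. Then $E_\delta=\{|f|>\delta,\ \operatorname{dist}(g,\Sigma)>\delta\}$ is relatively compact in $\Omega$. Put
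\[
f_\delta=\operatorname{sgn}(f)(|f|-\delta)_+,\qquad g_\delta=\int_0^g\mathbf 1_{\{\operatorname{dist}(r,\Sigma)>\delta\}}\dif r ,
\]
and take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{E_\delta}$. Since $f_\delta\nabla g_\delta=0$ a.e.\ outside $E_\delta$,
\[
0=\int_\Omega\{\zeta f_\delta,g_\delta\}=\int_{E_\delta}\{f,g\}.
\]
Thus $\int_{E_\delta}I_1\le\int_{E_\delta}I_2$. Outside $\bigcup_\delta E_\delta$ we have $\{f,g\}=0$ a.e., so $I_1\le I_2$ there. Let $\delta\to0$.
\end{proof}

The second lemma is a form of the De Giorgi--Stampacchia iteration.

\begin{lem}\label{level}
There is $C_*$, independent of the front, with the following property. Let $A>0$ and $h\in C(\overline{\D_+})\cap C^1(\D_+)$, with $h\le r_0$ on the exit. If
\[
\int_{\{r_1<h<r_2\}}|\nabla h|^2\le A^2\,|\{r_1<h<r_2\}|\qquad\text{for } r_0\le r_1<r_2\le r_0+C_*A,
\]
then $h\le r_0+C_*A$ in $\D_+$.
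\end{lem}

\begin{proof}
For $f$ vanishing on the exit, $\|f\|_{L^2(\D_+)}\le C\|\nabla f\|_{L^1(\D_+)}$ with $C$ independent of the front. To see this, flatten the upper wall, extend $f$ by zero beyond the exit, and straighten the front by a shear, using $|\varphi'|\le C$. Then apply Sobolev's inequality on a fixed rectangle.

Let $\mathfrak m(r)=|\{h>r\}|$. Taking $f=\min\{(h-r_1)_+,r_2-r_1\}$ gives
$(r_2-r_1)\mathfrak m(r_2)^{1/2}\le CA\,\mathfrak m(r_1)$.
So $\mathfrak m_j=\mathfrak m\big(r_0+C_*A(1-2^{-j})\big)$ satisfies $\mathfrak m_{j+1}\le4^{j+1}C^2C_*^{-2}\mathfrak m_j^2$. If $C_*^2\ge16C^2|\D|$, induction gives $\mathfrak m_j\le4^{-j}|\D|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\partial_\parallel$ and $\partial_\perp$ be the derivatives in the directions $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. The system \eqref{euler} gives $\partial_\parallel s=\partial_\parallel B=0$ and
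\[
\rho q^2\partial_\parallel\theta=-\partial_\perp p,\qquad \rho q^2\partial_\perp\theta=(1-M^2)\partial_\parallel p .
\]
Hence
\begin{equation}\label{J}
J:=\{p,\theta\}=\frac{(1-M^2)(\partial_\parallel p)^2+(\partial_\perp p)^2}{\rho q^2}\ge\max\Big\{\rho q^2|\nabla\theta|^2,\ \frac{1-M^2}{\rho q^2}|\nabla p|^2\Big\}.
\end{equation}
If $J=0$ on an open set, then $\nabla\theta=0$ and $\partial_\perp p=0$ there. Also $\partial_\parallel p=0$ there. Otherwise $M\equiv1$ near a point with $\partial_\parallel p\neq0$, although $M$ is a strictly monotone function of $p$ along a streamline. Since $\D_+$ is connected and $\theta=0$ on the lower wall, we obtain:
\begin{itemize}
\item[$(*)$] if $\mathcal O\subset\{\theta\ne0\}$ is open in the $(p,\theta)$-plane and $J=0$ on its preimage, then the preimage is empty.
\end{itemize}
The rest of the proof has four steps.

\emph{Step 1: The image of $(p,\theta)$.} Let
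\[
\mathcal O=\{C_0\sigma<|\theta|<\theta_2,\ |p-\bar P(\theta)|>C_0\sigma\}.
\]
Take $y=(p',\theta')\in\mathcal O$ with $p'\ne p_e$, and say $\theta'>0$. The four corners of $\D_+$ are mapped into the half-plane $\{\theta<\theta'\}$. The images of the walls miss the line $\{\theta=\theta'\}$. The image of the exit can meet this line only at $p=p_e$. The image of the front can meet it only in the segment given by \eqref{near}, which does not contain $y$.

Thus the image of each side misses one of the two closed rays from $y$ in that line. The complement of a ray is simply connected, so each side can be deformed into the half-plane with fixed endpoints and without crossing $y$. Hence $(p,\theta)$ has degree $0$ at $y$.

Suppose $J>0$ at a point mapped into $\mathcal O$. By Sard's theorem, the map then attains a regular value $y\in\mathcal O$ with $p'\ne p_e$. Since $J\ge0$, the degree at $y$ is positive, a contradiction. By $(*)$,
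\begin{equation}\label{conf}
|p-\bar P(\theta)|\le C_0\sigma\quad\text{at all points of $\overline{\D_+}$ where }C_0\sigma<|\theta|<\theta_2 .
\end{equation}
Let $\theta_1=C_1\sqrt\sigma$ with $kC_1^2>2C_0+1$. Along the exit $p$ is constant, and $\theta$ is continuous and vanishes at the lower end. Since $\bar P$ is even and varies by more than $2C_0\sigma$ on $(C_0\sigma,\theta_1)$, \eqref{conf} gives $|\theta|\le\theta_1$ on the exit.

\emph{Step 2: The streamlines.} Now $|\theta|\le\theta_*$ on $\partial\D_+$. Apply Lemma \ref{jac} with $f=p$ and with $g=(\theta-\theta_*)_+$ or $g=\min\{\theta+\theta_*,0\}$. This gives $J=0$ on $\{|\theta|>\theta_*\}$, so this set is empty by $(*)$. In particular $u>0$.

The stream function is therefore strictly increasing on vertical segments, as it is along the front. So every interior streamline, followed backwards, stays off the walls and reaches the front. Thus $p_{\rm tot}\ge p_{\rm tot}(\overline U_+)-C\sigma$ in $\D_+$. Where $\theta_1<|\theta|<\theta_2$, \eqref{conf} gives $c\le p\le\bar p_++C_0\sigma$. Consequently $M\ge c$, and $\rho q^2=\gamma pM^2\ge c$, on that set.

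\emph{Step 3: The estimate for $\theta$.} Let $\theta_1\le r_1<r_2\le\theta_2$, and let $g$ be $\theta$ truncated to $[r_1,r_2]$. Let $f=p-P(\tan\theta-\tan\theta_-,U_-)$, with $P$ extended smoothly in its first argument. A boundary point with $r_1<\theta<r_2$ lies on the front, and $f=0$ there. By \eqref{super}, \eqref{J} and Step 2,
\[
\{f,g\}\ge\big(J-C\sigma|\nabla\theta|\big)\mathbf 1_{\{r_1<\theta<r_2\}}\ge\big(c|\nabla\theta|^2-C\sigma^2\big)\mathbf 1_{\{r_1<\theta<r_2\}} .
\]
Lemmas \ref{jac} and \ref{level} give $\theta\le\theta_1+C\sigma$. Negative values are handled in the same way, so $|\theta|\le C\sqrt\sigma$.

Therefore \eqref{polar} holds on the whole front. There $|\varphi'|\le C\sqrt\sigma$, and $p,s,B$ are within $C\sigma$ of their values at $\overline U_+$. The bounds for $s$ and $B$ extend to $\D_+$ along streamlines.

\emph{Step 4: The estimate for $p$.} By conservation of mass, $\rho q=\bar\rho_+\bar q_++O(\sigma)$ at some point of the exit. For fixed $s$ and $B$, the function $p\mapsto\rho q$ is strictly decreasing in the range $M\le1$, with nonzero derivative where $0<M<1$. Hence $|p_e-\bar p_+|\le C\sigma$.

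There is a fixed $c_1>0$ such that $J\ge c|\nabla p|^2$ wherever $|p-\bar p_+|\le c_1$. Let $\bar p_++C\sigma\le r_1<r_2\le\bar p_++c_1$, let $f$ be $p$ truncated to $[r_1,r_2]$, and let $g=\theta-\theta_-$. Then $g=0$ on the walls, $f=r_1$ on the front and the exit, and
\[
\{f,g\}\ge(c|\nabla p|^2-C\sigma^2)\mathbf 1_{\{r_1<p<r_2\}}.
\]
The two lemmas give $p\le\bar p_++C\sigma$. The lower bound is obtained likewise, and the bound for $q$ follows from those for $p,s,B$. \qed

\section{The problem on a fixed domain}

From now on we assume $|p_e-\bar p_+|\le C\sigma$. This holds by Theorem \ref{A} if a solution exists, and by \eqref{defF} if $F_\sigma$ is bounded.

\subsection{Reformulation}
Let $\eta_0=\bar\rho_-\bar q_-+O(\sigma)$ be the total mass flux. Use as coordinates $\xi=x_1$ and the stream function divided by $\eta_0$, denoted $\eta\in[0,1]$. With
\[
w=\tan\theta,\qquad N=\frac{\eta_0}{\rho u},\qquad V=\eta_0v,
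\]
we have $\mathrm dx_2=w\dif\xi+N\dif\eta$, and \eqref{euler} becomes
\begin{equation}\label{lag}
\partial_\xi N=\partial_\eta w,\qquad \partial_\xi V+\partial_\eta p=0,\qquad \partial_\xi s=\partial_\xi B=0 .
\end{equation}
We regard $N,V$ as functions of $(p,w,s,B)$. At $\overline U_+$, with $\eta_0=\bar\rho_-\bar q_-$,
\begin{equation}\label{coef}
N_p=a,\qquad V_w=m,\qquad N_w=V_p=0 .
\end{equation}
The flow $U_-(\xi,\eta)$, written in its own Lagrangian coordinates, is defined on $[0,L]\times[0,1]$ and still satisfies a bound \eqref{super}. The front is a graph $\xi=L-d(\eta)$. The R-H conditions consist of \eqref{polar} and
\[
-d'=[V]/[p]=:\Psi(\omega,U_-)=b\omega+O(\sigma+\omega^2).
\]
They include the relation
\begin{equation}\label{RHmass}
[N]=d'[w].
\end{equation}

Put $\xi=L-t\,d(\eta)$, with $(t,\eta)\in Q=(0,1)^2$. The exit is $t=0$ and the front is $t=1$. On $Q$ define
\[
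\omega=w-w_-,\qquad \Pi=P(\omega,U_-)-p_e,\qquad \chi=p-p_e-t\Pi,\qquad W=(\omega,\chi),
\]
where $U_-$ is evaluated at $(L-td(\eta),\eta)$. The pair $(W,d)$ determines the flow, since $s=S(\omega,U_-)|_{t=1}$ and $B=B_-$. The boundary conditions are
\begin{equation}\label{bc}
\omega=0\ \text{ for }\eta=0,1,\qquad \chi=0\ \text{ for }t=0,1 ,
\end{equation}
and the equations are $\E_1=\E_2=\E_3=0$, where
\[
\E_1=d\,w_\eta-td'w_t+\partial_tN,\qquad \E_2=d\,p_\eta-td'p_t-\partial_tV,\qquad \E_3=d'+\Psi(\omega,U_-)|_{t=1}.
\]
Since $U_-$ solves \eqref{lag}, we also have
\begin{equation}\label{div}
\E_1=\partial_\eta(d\,\omega)+\partial_t\big(N-N_--td'\omega\big).
\end{equation}

Let $\nabla_d=(\partial_t,d\,\partial_\eta)$ and $\cL_dW=(d\,\omega_\eta+a\chi_t,\ d\,\chi_\eta-m\omega_t)$. No derivative of $s$ occurs in $\E_1$ or $\E_2$. The chain rule and \eqref{coef} give
\begin{equation}\label{struct}
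(\E_1,\E_2)=\cL_dW+(a\Pi,0)+\mathcal A\cdot(\nabla_dW,\Pi)+d\,\mathcal B\cdot\nabla_{\xi,\eta}U_- .
\end{equation}
Here $\mathcal A,\mathcal B$ are fixed smooth matrix functions of $t$ and of
\[
Z=\big(W,\ \omega|_{t=1},\ d',\ U_--\overline U_-,\ (U_--\overline U_-)|_{t=1},\ p_e-\bar p_+,\ \eta_0-\bar\rho_-\bar q_-\big),
\]
and $\mathcal A=0$ when $Z=0$. On a streamline of $U_-$ we have $x_2=\eta+O(\sigma)$. So \eqref{defF} and \eqref{ak} give
\begin{equation}\label{Pi}
a\Pi=-\frac\sigma bF_\sigma(\eta)-\beta b\,\omega^2+O\big(\sigma^2+\sigma d+\sigma\omega^2+|\omega|^3\big).
\end{equation}

Let $X$ be the space of $W\in W^{1,4}(Q)^2$ satisfying \eqref{bc}. Conversely, suppose $(W,d)\in X\times C^1[0,1]$ solves the equations, with $0<d<L$ and $Z$ small. Then $W$ and $d'$ are H\"older continuous. Eliminating either component of $W$ in \eqref{struct} gives an elliptic equation in divergence form, with H\"older coefficients, for the other. By \cite[Section 8.11]{GT} and \eqref{bc}, $W$ is $C^1$ in $\overline Q$ away from the corners. By \eqref{lag} and \eqref{RHmass}, the form $w\dif\xi+N\dif\eta$ is closed across the front. Its primitive $x_2$ takes us back to a solution of (P).

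\subsection{Estimates independent of the thickness}

\begin{lem}\label{lin}
Let $d\in C[0,1]$ be positive. Then $\cL_d$ maps $X$ bijectively onto $\{f\in L^4(Q)^2:\int_Qf_1/d=0\}$, and
\[
\int_Q|\nabla_dW|^4d^{-1}\le C\int_Q|\cL_dW|^4d^{-1},
\]
where $C$ depends only on $a$ and $m$.
\end{lem}

\begin{proof}
In the variable $\tau=\int_0^\eta d^{-1}\in(0,T)$, the operator becomes $\cL W=(\omega_\tau+a\chi_t,\chi_\tau-m\omega_t)$. Extend $\omega$ evenly in $t$ and oddly in $\tau$, and $\chi$ oddly in $t$ and evenly in $\tau$, to functions with periods $2$ and $2T$. The symbol of $\cL$ is invertible at every nonzero frequency. Thus $\mathcal T=\nabla\cL^{-1}$ is a Fourier multiplier, smooth away from $0$ and homogeneous of degree zero. It is bounded on $L^4(\R^2)$. By transference \cite[Chapter VII, \S3]{SW}, it is bounded on periodic functions of mean zero, with a bound independent of the periods. It respects the parities, and the only solvability condition is that $f_1$ have mean zero in $(t,\tau)$.
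\end{proof}

\begin{lem}\label{reg}
Every solution of {\rm(P)} has $W\in X$ and
\[
\|\nabla_dW\|_{L^4(Q)}\le C\sigma,\qquad |\omega(t,\eta)-\omega(t',\eta)|\le C\sigma\quad\text{for all }t,t',\eta .
\]
\end{lem}

\begin{proof}
By Theorem \ref{A}, $|Z|\le C\sqrt\sigma$ and $|\chi|+|\Pi|\le C\sigma$. We work in $(t,\tau)\in(0,1)\times(0,T)$, noting that $T\ge1/L$. By \eqref{struct},
\begin{equation}\label{belt}
|\cL W|\le C\sqrt\sigma\,|\nabla W|+C\sigma .
\end{equation}
We also have the identity
\[
a^{-1}(\omega_\tau+a\chi_t)^2+m^{-1}(\chi_\tau-m\omega_t)^2+2\{\omega,\chi\}=a^{-1}\omega_\tau^2+a\chi_t^2+m^{-1}\chi_\tau^2+m\omega_t^2 .
\]
Together they give $\{\omega,\chi\}\ge c|\nabla W|^2-C\sigma^2$. For a cutoff $\zeta(\tau)$, it follows that
\[
\{\omega,\zeta^2\chi\}\ge c\zeta^2|\nabla W|^2-C\sigma^2(\zeta^2+\zeta'^2).
\]
By \eqref{bc} and Lemma \ref{jac}, $\|\nabla W\|_{L^2}\le C\sigma$ on every strip of unit length in $\tau$. So the periodic extension of $W$ lies in $H^1_{\rm loc}(\R^2)$ and satisfies \eqref{belt}. Moreover $\|\nabla W\|_{L^2(\Omega)}\le C\sigma$ on every disc $\Omega$ of radius $4$.

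We now use the perturbation argument of Bojarski and Meyers. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ on the concentric disc of radius $2$. Let $\widetilde W=\zeta(W-W_\Omega)$, where $W_\Omega$ is the mean. By \eqref{belt} and the Poincar\'e--Sobolev inequality,
\[
\cL\widetilde W=\mathcal A_0\nabla\widetilde W+f,\qquad |\mathcal A_0|\le C\sqrt\sigma,\qquad \|f\|_{L^2}+\|f\|_{L^4}\le C\sigma .
\]
Thus $\nabla\widetilde W=(I-\mathcal T\mathcal A_0)^{-1}\mathcal Tf$. The Neumann series converges in both $L^2$ and $L^4$, so $\|\nabla\widetilde W\|_{L^4}\le C\sigma$.

Morrey's inequality gives the second assertion. For the first, split $(0,T)$ into intervals of length comparable to $1$. On each of them $d$ varies by a bounded factor, since $\partial_\tau\log d=d'$. Now sum the local estimates, using $\mathrm d\eta=d\dif\tau$ and $\int_0^Td\dif\tau=1$.
\end{proof}

The exponent $4$ can be replaced by any finite larger one. So for any $\alpha<1$ and small $\sigma$, the solutions are $C^\alpha$ up to the corners. Rescaled Schauder estimates then place them in the weighted H\"older spaces used in \cite{FGX}.

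\section{Uniqueness of shocks away from the exit}

\subsection{A problem with a prescribed foot of the front}
We prescribe $d(0)=\ell$ and introduce an unknown constant $\mu$:
\begin{equation}\label{mod}
\E_1=-\sigma\mu/b,\qquad \E_2=\E_3=0 .
\end{equation}
Let $\|W\|_\ell=\|W_t\|_{L^4}+\ell\|W_\eta\|_{L^4}$. By \eqref{bc} and Morrey's inequality, $\|W\|_\infty\le C\|W\|_\ell/\ell$. Set
\[
\K_\ell=\{(W,d)\in X\times C^1[0,1]:\ d(0)=\ell,\ d<L,\ \|W\|_\ell+\ell\|d'\|_\infty\le\Lambda\sigma\}.
\]

\begin{lem}\label{foot}
There are constants $\Lambda$ and $C_2$ such that the following holds for $C_2\sqrt\sigma\le\ell<L$.
\begin{enumerate}
\item Every solution of {\rm(P)} with $d(0)=\ell$ lies in $\K_\ell$.
\item If $\ell\le L-\sqrt\sigma$, then \eqref{mod} has a solution in $\K_\ell$.
\item If $(W_i,d_i)\in\K_{\ell_i}$ solve \eqref{mod} with constants $\mu_i$, and $\ell=\ell_1\le\ell_2\le2\ell$, then
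\[
\Delta:=\|W_1-W_2\|_\ell+\ell\|d_1'-d_2'\|_\infty\le C\sigma\ell^{-1}|\ell_1-\ell_2| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a solution of (P) we have $|d'|\le C\sqrt\sigma$, so $\ell/2\le d\le2\ell$ when $C_2$ is large. Lemma \ref{reg} gives $\|W\|_\ell\le C\sigma$, and then $\E_3=0$ gives $|d'|\le C\sigma/\ell$. This proves (1).

By \eqref{struct}, we can write \eqref{mod} as
\begin{equation}\label{fix}
\cL_\ell W+(\sigma\mu/b,0)=\mathcal G,\qquad d'+b\omega|_{t=1}=\mathcal G_3,
\end{equation}
where
\[
\mathcal G=(\ell-d)W_\eta-(a\Pi,0)-\mathcal A\cdot(\nabla_dW,\Pi)-d\,\mathcal B\cdot\nabla U_-,\qquad \mathcal G_3=(b\omega-\Psi)|_{t=1}.
\]
For given right-hand sides, Lemma \ref{lin} shows that \eqref{fix} has a unique solution $(W,d,\mu)$ with $d(0)=\ell$, and that
\[
\|W\|_\ell+\ell\|d'\|_\infty\le C(\|\mathcal G\|_{L^4}+\ell\|\mathcal G_3\|_\infty).
\]
On $\K_\ell$, the quantities $Z$, $\mathcal A$, $d-\ell$, $P_\omega$ and $\Psi_\omega-b$ are all bounded by $C_\Lambda\sigma/\ell$. Hence
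\[
\|\mathcal G\|_{L^4}+\ell\|\mathcal G_3\|_\infty\le C\sigma+C_\Lambda\sigma^2\ell^{-2},
\]
with $C$ independent of $\Lambda$. For any elements of $\K_{\ell_1}$ and $\K_{\ell_2}$, with $\ell_i$ as in (3), \eqref{super} gives
\begin{gather*}
|(d_1-\ell_1)-(d_2-\ell_2)|\le\Delta/\ell,\qquad |Z_1-Z_2|\le C\big(\Delta/\ell+\sigma|\ell_1-\ell_2|\big),\\
|\Pi_1-\Pi_2|\le C_\Lambda\sigma\big(\Delta/\ell^2+|\ell_1-\ell_2|\big).
\end{gather*}
So the difference of the two values of $(\mathcal G,\ell\mathcal G_3)$, measured in $L^4\times L^\infty$, is at most
\[
C_\Lambda\big(\sigma\ell^{-2}\Delta+\sigma\ell^{-1}|\ell_1-\ell_2|\big).
\]
The same bound holds for $(\cL_{\ell_1}-\cL_{\ell_2})W_2$.

Choose $\Lambda$ large, and then $C_2>\Lambda$ so large that $C_\Lambda C_2^{-2}$ is small. If $\ell\le L-\sqrt\sigma$, the condition $d<L$ follows from the other conditions in $\K_\ell$. Then \eqref{fix} defines a contraction of the complete set $\K_\ell$, which proves (2). Subtracting two solutions and absorbing the term containing $\Delta$ proves (3).
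\end{proof}

\subsection{The solvability condition}

\begin{lem}\label{solv}
For solutions of \eqref{mod} as in Lemma \ref{foot},
\begin{align}
\mu&=R_\sigma(L-\ell)+O(\sigma\ell^{-2}),\label{mu1}\\
\mu_1-\mu_2&=R_\sigma(L-\ell_1)-R_\sigma(L-\ell_2)+O(\sigma\ell^{-3}|\ell_1-\ell_2|).\label{mu2}
\end{align}
\end{lem}

\begin{proof}
Integrate \eqref{div} over $Q$. By \eqref{bc} and \eqref{RHmass}, only the exit contributes:
\begin{equation}\label{mass}
\frac{\sigma\mu}b=\int_0^1\mathcal N\big(\omega(0,\eta),\omega(1,\eta),d(\eta);\eta\big)\dif\eta ,
\end{equation}
where
\[
\mathcal N(\omega_0,\omega_1,d;\eta)=N\big(p_e,\ w_-(L,\eta)+\omega_0,\ S(\omega_1,U_-(L-d,\eta)),\ B_-(\eta)\big)-N_-(L,\eta).
\]

We first compute how $S_n(U_-)$ varies along a streamline. Let $\mathsf T$ be the temperature. For fixed $B$ one has $q\dif q+\mathsf T\dif s+\mathrm dp/\rho=0$, and so
\[
\mathrm d\Big(q+\frac p{\rho q}\Big)=-\frac{\mathsf T}q\dif s+p\dif\Big(\frac1{\rho q}\Big).
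\]
A normal shock preserves $\rho q$, $q+p/(\rho q)$ and $B$, while $\partial_\xi s_-=\partial_\xi B_-=0$. Hence
$\mathsf T_+\partial_\xi S_n(U_-)=q_+[p]\,\partial_\xi\big(1/(\rho_-q_-)\big)$,
where $+$ refers to the state behind that normal shock. Moreover $N_s=N\mathsf Tq^{-2}(1+(\gamma-1)M^2)$. With \eqref{lag}, this yields
\begin{equation}\label{entropy}
N_s\,\partial_\xi S_n(U_-)=\frac\nu b\,\partial_\eta w_-+O(\sigma^2).
\end{equation}

Next, $N(P_n(U_-),w_-,S_n(U_-),B_-)=N_-$. So for $|\omega_0|+|\omega_1|\le C\sigma/\ell$,
\begin{gather*}
\mathcal N(0,0,0;\eta)=\frac\sigma bF_\sigma(\eta)+O(\sigma^2),\qquad \partial_{\omega_0}\mathcal N,\ \partial_{\omega_1}\mathcal N=O(\sigma/\ell),\\
\partial_d\mathcal N=-\frac\nu b(\partial_\eta w_-)(L-d,\eta)+O(\sigma^2/\ell).
\end{gather*}
Also $\int_0^1\partial_\eta w_-(\xi,\eta)\dif\eta=\sigma\Theta(\xi)+O(\sigma^3)$ for each fixed $\xi$. Since $\omega$ and $d-\ell$ are $O(\sigma/\ell)$, we obtain \eqref{mu1}.

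For \eqref{mu2}, integrate the derivative of $\mathcal N$ along the segment joining the two sets of arguments. By Lemma \ref{foot}(3), the increments of $\omega$ and of $d-\ell$ are $O(\sigma\ell^{-2}|\ell_1-\ell_2|)$. Replacing $d$ in $\partial_d\mathcal N$ by the corresponding value between $\ell_1$ and $\ell_2$ costs $O(\sigma^2/\ell)$. So the difference of the two integrals \eqref{mass} is
\[
-\frac{\nu\sigma}b\int_{\ell_2}^{\ell_1}\Theta(L-r)\dif r+O(\sigma^2\ell^{-3}|\ell_1-\ell_2|),
\]
which is \eqref{mu2}.
\end{proof}

In particular, $\mu$ is a well-defined continuous function of $\ell\in[C_2\sqrt\sigma,L-\sqrt\sigma]$, and each of its zeros gives a solution of (P).

\subsection{Proof of Theorem \ref{B}}
(1) Take two solutions with $C_3\sigma^{1/3}\le\ell=\ell_1\le\ell_2$. Both have $\mu=0$, and $R_\sigma'=\nu\Theta\ge c$. By \eqref{mu1}, $\ell_2-\ell_1\le C\sigma\ell^{-2}\le\ell$ when $C_3$ is large. Then \eqref{mu2} gives $|\ell_1-\ell_2|\le CC_3^{-3}|\ell_1-\ell_2|$, so $\ell_1=\ell_2$. The solutions coincide by Lemma \ref{foot}(3). The estimate follows from Lemma \ref{foot}(1).

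(2) Choose $p_e$ so that $\int_0^1F_\sigma=A\sigma^{1/3}$, with $A$ fixed below. Let $\ell=r\sigma^{1/3}$ with $r>0$ fixed. By \eqref{mu1}, $\mu\to0$. By \eqref{fix} and \eqref{Pi}, $\cL_\ell W=(\sigma F_0/b,0)+o(\sigma)$ in $L^4$. Lemma \ref{lin} then gives, uniformly in $Q$,
\[
\omega=\frac\sigma{b\ell}\big(f_0(\eta)+o(1)\big),\qquad f_0(\eta)=\int_0^\eta F_0 .
\]
Expanding the relation $[N]=-\Psi\omega$ to second order at the background state gives
\[
\tfrac12(N_{ww}+N_sS_{\omega\omega})=ak-b=-b(1-\beta).
\]
We now keep the terms quadratic in $\omega$ in \eqref{mass}. The other errors are $O(\sigma^2/\ell+\sigma^3/\ell^3)=o(\sigma^{4/3})$. Therefore
\[
\sigma^{-1/3}\mu\longrightarrow A-\nu\Theta(L)\,r-\frac{1-\beta}{r^2}\int_0^1f_0^2 .
\]
Fix $A$ so that this limit is positive at $r=1$. It is negative at some $r_1\in(0,1)$ and some $r_2>1$. Hence $\mu$ has two zeros with $\ell\ge r_1\sigma^{1/3}$. \qed

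\section{Shocks near the exit and the number of solutions}

\subsection{The layer problem: proof of Proposition \ref{P}}
Let $H$ solve \eqref{layer} with profile $G$. At a nonzero extremum of $H'$ we have $H''=0$. This gives the first of the following relations, and the others follow from it and from the equation:
\begin{gather}
\beta(H')^2\le\|G\|_\infty,\qquad |H'|,\ |H''|\le\frac{2\|G\|_\infty}{\min H},\qquad \int_0^1G=(1-\beta)\int_0^1(H')^2,\label{ode1}\\
(H^{1+\beta})''=-(1+\beta)\,G\,H^{\beta-1}.\label{ode2}
\end{gather}

\emph{Step 1: Compactness.} Let $F$ satisfy (R1) and (R2), and let $H_j$ be solutions with profiles $G_j\to F$. By \eqref{ode1} and (R1), the $H_j$ are bounded above. By (R2), they are bounded below. So a subsequence converges in $C^2$ to a solution with profile $F$. Conditions (R1) and (R2) are plainly open. This compactness shows that regularity is open too. It also shows that $n(F)<\infty$ for regular $F$, because nondegenerate solutions are isolated.

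\emph{Step 2: Limits that touch zero.} Suppose (R2) fails. Then there are solutions $H_j$ with $G_j\to F$ and $\min H_j\to0$. A subsequence converges uniformly to a Lipschitz function $H\ge0$ that has a zero. The convergence is locally $C^2$ on $\{H>0\}$. Since $|(H_j^{1+\beta})'|\le CH_j^\beta$, the function $y=H^{1+\beta}$ is $C^1$, and $y'=0$ at its zeros.

By \eqref{ode2}, $y$ is concave on intervals where $F\ge0$ and convex on intervals where $F\le0$. It cannot vanish on an interval where $F\ne0$, since $(H_j^{1+\beta})'$ would then be unbounded. A nonnegative concave function with a double zero vanishes identically. So $H$ has no zero in a closed interval on which $F\ge0$ and $F\not\equiv0$.

This proves (R2) when $F\ge0$ and $F\not\equiv0$. In that case, integrating \eqref{ode2} shows $n(F)=0$. If $\int_0^1F<0$, then \eqref{ode1} excludes solutions for all nearby profiles. Thus (2) holds.

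\emph{Step 3: Density.} We use the Sard--Smale theorem \cite{Sm}: the critical values of a $C^1$ Fredholm map of index at most $0$ between separable Banach manifolds form a meager set. Apply it to $H\mapsto-HH''-\beta(H')^2$, from positive $C^4$ functions with Neumann conditions to $C^2$. It shows that (R3) fails only on a meager subset of $C^2[0,1]$. The same is clear for (R1).

For (R2), we may restrict to the open dense set of $F\in C^2$ having only simple zeros and $F(0)F(1)\ne0$. We extend profiles beyond $[0,1]$ by a fixed bounded linear operator. If (R2) fails, the limit $H$ of Step 2 has finitely many zeros, all in $\{F<0\}$. By convexity of $y$, it is strictly monotone on each side of such a zero $z$, near $z$. With $H$ as independent variable, the equation becomes $\frac{\mathrm d}{\mathrm dH}\big(H^{2\beta}(H')^2\big)=-2FH^{2\beta-1}$. Since $H'$ is bounded, the inverse function satisfies
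\[
\eta(h)=z\pm\int_0^h\Big(-2\int_0^1F(\eta(rh'))\,r^{2\beta-1}\dif r\Big)^{-1/2}\dif h' .
\]
On a short interval of $h$ this is a fixed point equation for a contraction. So each branch issuing from $z$ is unique and depends in a $C^1$ manner on $(z,F)$.

Consequently, at each end of a component of $\{H>0\}$, the function $H$ belongs to a one-parameter family of solutions that is $C^1$ in the parameter and in $F$. The parameter is the position of the zero or, at an endpoint of $[0,1]$ where $H>0$, the value of $H$. Matching $(H,H')$ from the two ends at an interior point of the component gives two equations.

If $H$ has a zero in $(0,1)$, the two adjacent components give four equations in three parameters. Otherwise $H$ vanishes at $0$ or $1$; keeping that zero fixed, we get two equations in one parameter. In both cases the derivative of the equations with respect to $F$ is onto. Indeed, a variation of $F$ supported just left of a matching point changes only the solution arriving there from the left. By variation of constants, it can produce any variation of $(H,H')$.

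So the equations locally define a $C^1$ manifold whose projection to $F$ is Fredholm of index $-1$. All its values are critical, so its image is meager. By separability, countably many such manifolds cover all cases. Baire's theorem completes the proof of (1).

\emph{Step 4: Profiles of small positive mean.} Let $F=F_0+\lambda$, and let $H$ be a solution with a profile $G$ such that $\|G-F\|_\infty<\lambda/2$. By \eqref{ode1}, $\|H'\|_{L^2}^2\le C\lambda$. Integrating $(HH')'=-G+(1-\beta)(H')^2$ gives $HH'=-\int_0^\eta F_0+O(\lambda)$. For small $\lambda$ it follows that $\max H\ge c\lambda^{-1/2}$, and then that $\min H\ge c\lambda^{-1/2}/2$. In particular (R2) holds.

Now take $G=F$ and write $H=r^{-1/2}(1+rg)$, with $r>0$ and $\int_0^1g=0$. The problem becomes
\[
\mathcal H(g,r):=-(1+rg)g''-\beta r(g')^2=F_0+\lambda,\qquad g'(0)=g'(1)=0 .
\]
We have $r\le C\lambda$, and $g$ is bounded in $C^2$ by \eqref{ode1}. So every solution is close to $(g_0,0)$ in $C^2\times\R$, where $g_0''=-F_0$. At that point, $\partial_g\mathcal H$ is an isomorphism onto the continuous functions of mean zero, and $\partial_r\mathcal H$ has mean $(1-\beta)\int(g_0')^2>0$. Thus $\mathcal H$ is a local diffeomorphism. The unique nearby preimage of $F_0+\lambda$ has $r>0$, because $\lambda=(1-\beta)r\int(g')^2$. It gives the only solution $H$, and this solution is nondegenerate. This proves (3). \qed

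\subsection{From shock solutions to the layer problem}
Put $\eps=\sqrt\sigma$. The next lemma needs no lower bound on $d$.

\begin{lem}\label{reduce}
For each solution of {\rm(P)} there is a solution $H$ of \eqref{layer}, with some profile $G\in C[0,1]$, such that
\[
\|G-F_\sigma\|_\infty\le C(\eps+\max d),\qquad |\eps H/d-1|+|H'-d'/\eps|\le C\eps .
\]
\end{lem}

\begin{proof}
Let $\hat\omega(\eta)=\int_0^1\omega\dif t$. Integrating \eqref{div} in $t$ gives
\[
d\,\hat\omega'=d'(\omega|_{t=1}-\hat\omega)+(N-N_-)|_{t=0}-(N-N_-)|_{t=1}.
\]
In particular $\hat\omega\in C^1[0,1]$. The values of $s$ and $B$ at $t=0$ and $t=1$ agree. By Theorem \ref{A}, Lemma \ref{reg} and \eqref{coef}, the right-hand side is $-a\Pi|_{t=1}+O(\eps^3+\sigma d)$. Put $H_0=d/\eps$ and $z=-b\hat\omega/\eps$. Then \eqref{Pi} and $\E_3=0$ give
\[
H_0z'=-F_\sigma-\beta z^2+O(\eps+d),\qquad H_0'=z+f,\qquad z(0)=z(1)=0,
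\]
where $|z|\le C$, and $f$ is continuous with $|f|\le C\eps$.

It remains to remove $f$. Let a dot denote $H_0\,\mathrm d/\mathrm d\eta$, the derivative with respect to $\int_0^\eta H_0^{-1}$. Solve $r-\ddot r=f$ with $r=0$ at both ends. The maximum principle gives $|r|+|\ddot r|\le C\eps$. Then $|\dot r|\le C\eps$, by interpolation if the new interval has length at least $1$, and by Rolle's theorem otherwise. Define $H=H_0e^{\dot r}$. Then
\[
H'=e^{\dot r}(z+r),\qquad HH''=e^{2\dot r}\big(\dot z+\dot r+\ddot r(z+r)\big)=H_0z'+O(\eps).
\]
So $H\in C^2[0,1]$ is positive and satisfies the Neumann conditions. The function $G:=-HH''-\beta(H')^2$ has the required property.
\end{proof}

\subsection{From the layer problem to shock solutions}

\begin{lem}\label{lift}
Let $F_\sigma\to F$ uniformly, and let $H_*$ be a nondegenerate solution of \eqref{layer}. There is $\delta>0$ such that, for all small $\sigma$, exactly one solution of {\rm(P)} satisfies $\|d/\eps-H_*\|_{C^1}\le\delta$. For this solution, $d/\eps\to H_*$ in $C^1$ and $\omega/\eps\to-H_*'/b$ uniformly.
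\end{lem}

\begin{proof}
Constants in this proof may depend on $H_*$.

\emph{Step 1: Scaling.} Write $d=\eps H$ and $W=\eps Y$, with $Y=(y_1,y_2)\in X$. Put
\[
\tn Y=\|Y_\eta\|_{L^4}+\eps^{-1}\|Y_t\|_{L^4},\qquad \mathcal M_H=\eps^{-1}\cL_{\eps H}.
\]
By Lemma \ref{lin}, uniformly in $\eps$,
\begin{equation}\label{Mest}
\|Y\|_\infty\le C\tn Y\le C\|\mathcal M_{H_*}Y\|_{L^4}.
\end{equation}
Divide $\E_1,\E_2$ by $\sigma$ and $\E_3$ by $\eps$. By \eqref{struct} and \eqref{Pi}, the equations become $\Phi_\eps(Y,H)+\mathcal R_\eps(Y,H)=0$, where
\[
\Phi_\eps(Y,H)=\Big(\mathcal M_HY-\big(F/b+\beta b\,y_1^2,\ 0\big),\ \ H'+b\,y_1|_{t=1}\Big)\in L^4(Q)^2\times C[0,1].
\]
On sets where $H>0$ and $\tn Y+\|H\|_{C^1}$ is bounded, $\mathcal R_\eps$ has size $O(\eps+\|F_\sigma-F\|_\infty)$ and Lipschitz constant $O(\eps)$. Indeed, $\sigma^{-1}(\nabla_dW,\Pi)$ and $\sigma^{-1}\nabla U_-$ are bounded and Lipschitz there. The factors $\mathcal A$ and $d\,\mathcal B$ have size and Lipschitz constant $O(\eps)$. So do the Taylor remainders of $\sigma^{-1}\Pi$ and $\eps^{-1}\Psi$.

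The map $\Phi_\eps$ is a quadratic polynomial whose second derivative is bounded independently of $\eps$. By \eqref{layer}, it vanishes at $(Y_*,H_*)$, where $Y_*=(y_*,0)$ and $y_*=-H_*'/b$.

\emph{Step 2: The linearization.} The derivative of $\Phi_\eps$ at this point is
\[
(Y,h)\mapsto\Big(\mathcal M_{H_*}Y+\big(y_*'h-2\beta b\,y_*y_1,\ 0\big),\ \ h'+b\,y_1|_{t=1}\Big).
\]
It is Fredholm of index $0$: the operator $\mathcal M_{H_*}$ has index $-1$, the map $h\mapsto h'$ has index $1$, and the other terms are compact. We claim that it is bounded below uniformly for small $\eps$.

If not, there are $\eps_j\to0$ and $(Y_j,h_j)$ of norm $1$ whose images tend to $0$. Along a subsequence, $Y_j\to Y$ uniformly and weakly in $W^{1,4}$, and $Y$ is independent of $t$. By the last component, $h_j\to h$ in $C^1$ with $h'=-by_1$. So $h'(0)=h'(1)=0$. Integrate the first component in $t$. The term containing $\eps_j^{-1}$ drops out by \eqref{bc}, and in the limit
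\[
H_*y_1'+y_*'h-2\beta b\,y_*y_1=0 .
\]
Multiplied by $-b$, this is \eqref{linlayer}. Hence $h=0$ and $y_1=0$. Then $\mathcal M_{H_*}Y_j\to0$ in $L^4$, and \eqref{Mest} gives $\tn{Y_j}\to0$, a contradiction.

So the derivative has a uniformly bounded inverse. By the contraction principle, $\Phi_\eps+\mathcal R_\eps$ has exactly one zero in a ball about $(Y_*,H_*)$ whose radius is independent of $\eps$. Its distance from the centre tends to $0$. This zero gives a solution of (P) with the stated limits.

\emph{Step 3: Uniqueness.} Take any solution of (P) with $\|H-H_*\|_{C^1}\le\delta$, where $H=d/\eps$ and $\delta$ is small. By Lemma \ref{reg} and $\E_3=0$, we have $\tn Y\le C$ and $\|y_1-y_*\|_\infty\le C(\delta+\eps)$. Hence
\[
\mathcal M_{H_*}(Y-Y_*)=(H_*-H)Y_\eta+\big(\beta b(y_1^2-y_*^2),0\big)+o(1)
\]
has $L^4$ norm at most $C\delta+o(1)$. By \eqref{Mest}, the solution lies in the ball of Step 2.
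\end{proof}

\subsection{Proofs of Theorem \ref{C} and Corollary \ref{D}}
Near a simple zero $\xi_i$ of $R$, we have $|R_\sigma'|=\nu|\Theta|\ge c$. By \eqref{mu1}, the function $\mu$ changes sign on any small fixed interval around $L-\xi_i$ once $\sigma$ is small. By \eqref{mu2} and Lemma \ref{foot}, exactly one solution of (P) has $\ell$ in that interval. Lemma \ref{lift} gives one further solution for each solution of \eqref{layer}. These $n_0+n(F)$ solutions are distinct for small $\sigma$ and have the stated asymptotics.

Suppose there were other solutions along a sequence $\sigma_j\to0$. We may assume $\ell_j\to\ell_*\in[0,L]$.

If $\ell_*>0$, then Lemma \ref{foot}(1) and \eqref{mu1} give $R(L-\ell_*)=0$. Since $R(0)\ne0$, the point $L-\ell_*$ is one of the $\xi_i$. For large $j$, the solution is then one of those already counted.

If $\ell_*=0$, then $\max d_j\to0$ by Theorem \ref{A}. Lemma \ref{reduce} gives solutions $H_j$ of the layer problem with profiles $G_j\to F$. By Step 1 of the proof of Proposition \ref{P}, a subsequence converges in $C^2$ to a solution $H_*$ of \eqref{layer}. Thus $d_j/\sqrt{\sigma_j}\to H_*$ in $C^1$. By Lemma \ref{lift}, these solutions too have been counted. This contradiction proves Theorem \ref{C}.

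Under the hypotheses of Corollary \ref{D}, we have $R'>0$ and $R(0)<0<R(L)$, so $n_0=1$. The two counts follow from Theorem \ref{C} and Proposition \ref{P}(2),(3). In case (2) the solution $H$ of \eqref{layer} is not constant, so Lemma \ref{lift} gives $\max|\theta|\ge c\sqrt\sigma$. \qed

\subsection{Two solutions in a straight expanding nozzle}\label{example}
We finish by verifying Remark \ref{compare}. Take $\Theta\equiv1$, $p_e=\bar p_++\sigma P_e$ and
\[
U_-(0,x_2)=\overline U_-+\sigma\big(0,\theta_0(x_2),q_0(x_2),0\big).
\]
Here $\theta_0$ is smooth, equal to $0$ near $x_2=0$ and to $1$ near $x_2=1$, and $q_0\in C_c^\infty(0,1)$ has mean zero. Near each corner the data are constant and tangent to the wall, so they are compatible to all orders.

In the linearized supersonic problem, $q_0$ is simply transported along horizontal lines and does not affect $p$ or $\theta$. So it contributes a nonzero multiple of itself to $F$, and we can choose $q_0$ with $F_0\not\equiv0$.

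Let $\kappa=\nu/b$; this is the constant $\kappa$ of \cite{FGX}. Differentiate $N(P_n,w_-,S_n,B_-)=N_-$ in $\xi$ and use \eqref{entropy}. This gives $a\,\partial_\xi P_n(U_-)=(1-\kappa)\partial_\eta w_-+O(\sigma^2)$. Integrating over the nozzle, we find
\[
\lambda=b\big(aP_e-(1-\kappa)L\big).
\]
Thus \eqref{range} reads $(1-\kappa)L<aP_e<L$. For small $\sigma$ this implies the condition on the receiver pressure in \cite{FGX}, since the inflow term in that condition tends to $0$ for our data.

Now fix $P_e$ with $aP_e$ slightly larger than $(1-\kappa)L$. By Corollary \ref{D}(2), there are exactly two solutions for all small $\sigma$. By Theorem \ref{A}, both satisfy \eqref{old} for any fixed $\epsilon<\min\{\bar p_+-\bar p_*,\,1-\bar M_+^2\}$.

\end{document}
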